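# ABJM Correlators at Genus Two: $D^4R^4$ at Finite String Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $D^4R^4$ correction to the stress tensor multiplet four-point function of ABJM theory at large $N$ and fixed $N/k^5$, where the dual is type IIA string theory on $AdS_4\times\mathbb{CP}^3$ at finite string coupling. This correction was previously known only at genus zero. The flat space limit and the two-mass sphere partition function leave two coefficients free. We obtain them from one-loop diagrams on $AdS_4\times S^7/\mathbb Z_k$, after expressing the one-loop double discontinuity at every even $k$ through $\mathcal N=8$ tree-level data. The result is an explicit genus-two Mellin amplitude at finite AdS curvature. It reproduces a term in a recently proposed three-mass partition function that is not used in the derivation.

## 1 Introduction and Summary

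The $U(N)_k\times U(N)_{-k}$ ABJM theory [1] is one of the few settings in which holographic correlators can be studied at finite string coupling. Let $S$ be the superconformal primary of its stress tensor multiplet. Building on results with $\mathcal N=8$ supersymmetry [2,3], Binder, Chester and Pufu [4] used localization to fix the $R^4$ correction to $\langle SSSS\rangle$ at fixed $N/k^5$. They proposed the $D^4R^4$ correction as the next target. It involves seven polynomial Mellin amplitudes, and localization is not expected to supply enough constraints to fix them [5].

Chester, Hansen and Zhong [6] later fixed the genus-zero part of this correction, using a single-valued worldsheet ansatz, integrability and some additional assumptions. At finite coupling there is also a genus-two part, which planar methods do not reach. To our knowledge, loop corrections to the correlator have been computed only for $k=1,2$, where the extension to $k>2$ was posed as an open problem [7].

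The goal of this work is to find the whole $D^4R^4$ correction. We set the AdS radius to one. In terms of the stress tensor two-point coefficient $c_T$, we define

$$
\ell_s^6=\frac{32k^2}{3\pi^4c_T},\qquad g_s=\frac{2}{k\ell_s}. \tag{1.1}
$$

At fixed $N/k^5$ one has $g_s^4\to32\pi^2N/k^5$ and $\ell_s\propto c_T^{-1/8}$. We find that the Mellin amplitude is

$$
\begin{aligned}
M=\frac{32}{\pi^2c_T}\Big\{&M_{\rm SG}+\frac{\ell_s^6}{32}\Big[\zeta(3)(\mathcal M_4-12\mathcal M_3)+\frac{\pi^2}{3}g_s^2\mathcal M_4\Big]+\ell_s^8M_{\rm loop}\\
&+\frac{\ell_s^{10}}{1024}\Big[\zeta(5)M^{(0)}+\frac{2\pi^4}{135}g_s^4M^{(2)}\Big]+O(\ell_s^{12})\Big\},
\end{aligned}\tag{1.2}
$$

with

$$
\boxed{\begin{aligned}
M^{(0)}&=\mathcal M_6-10\mathcal M_{5,1}-30\mathcal M_{5,2}+204\mathcal M_4+360\mathcal M_3,\\
M^{(2)}&=\mathcal M_6+8\mathcal M_{5,1}+12\mathcal M_{5,2}+348\mathcal M_4-1008\mathcal M_3 .
\end{aligned}}\tag{1.3}
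$$

The polynomials $\mathcal M$ are given in (2.4). The first two terms of (1.2) are those of [4]. The term $M_{\rm loop}$ contains the non-analytic ten-dimensional supergravity loop, which we do not evaluate.

In flat space, both $D^4R^4$ terms arise from eleven-dimensional loops on a circle [8]. The same idea has been applied to the ABJM free energy [9]. To use it for the correlator, we compute exactly how the $\mathbb Z_k$ projection acts on double-trace multiplets. The part that breaks $\mathcal N=8$ supersymmetry is suppressed by two powers of the Kaluza–Klein (KK) mass. A flat space dispersion relation therefore gives the coefficients of $\mathcal M_{5,1}$ and $\mathcal M_{5,2}$, and localization gives the rest.

Besides the holographic dictionary and its flat space limit, the derivation uses two physical inputs:

1. The twelve-derivative type IIA action has only genus-zero and genus-two terms, with the flat space coefficients shown in (1.2). This is known for $D^4R^4$ [8,10], and we take it to hold for its supersymmetric completion.
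2. The $k$-dependent parts of the loops obey fixed-$t$ dispersion relations, with the Regge behavior specified in Section 3.3.

Section 2 sets up the correlator, Section 3 derives the loop constraints, and Section 4 imposes localization and tests the result. We conclude in Section 5. The technical derivations are in the appendices.

## 2 The $\langle SSSS\rangle$ correlator at order $D^4R^4$

### 2.1 Setup

We use the six R-symmetry structures and the Mellin transform of [4],

$$
\mathcal S^i_{\rm conn}=\int\frac{ds\,dt}{(4\pi i)^2}U^{\frac s2}V^{\frac u2-1}\Gamma(a)^2\Gamma(b)^2\Gamma(c)^2M^i ,\tag{2.1}
$$

where $(a,b,c)=(1-\frac s2,1-\frac t2,1-\frac u2)$ and $a+b+c=1$. Crossing gives $(M^2,M^5)$ from $(M^1,M^4)$ by $a\leftrightarrow b$, and $(M^3,M^6)$ by $a\leftrightarrow c$. We specify a crossing-symmetric contact amplitude by two polynomials in $a$ and $z=bc$:

$$
M^1=z\,\mathcal P(a,z),\qquad M^2+M^3+2M^4=a\,\mathcal Q(a,z).\tag{2.2}
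$$

### 2.2 The flat space limit

In flat space the $\mathcal N=6$ supergravitons form conjugate multiplets $\Phi$ and $\Psi$, and two superamplitudes are relevant [4]. The first, $\Phi\Phi\Psi\Psi$, is described by a function $f(s;t,u)$ symmetric in $t,u$. The second, $\Phi\Phi\Phi\Phi$, is described by a totally symmetric function $h$. Up to normalization, these are $f_1$ and $f_3$ of [4]. An $\mathcal N=8$ amplitude has $f$ totally symmetric and $h=0$. We normalize $M_{\rm SG}$ to $f=1/stu$.

The long double-trace multiplets in $S\times S$ have singlet primaries of dimension $\Delta$ and spin $\ell$, and form four families [11]. Two families have even $\ell$ and become the states $\Phi\Phi\pm\Psi\Psi$ at large $\Delta=\sqrt s$. They have even and odd twist, and we call their anomalous dimensions $\gamma_e$ and $\gamma_o$. The other two become the states $\Phi\Psi$. They have $\ell\ge1$, with even twist for odd $\ell$ and odd twist for even $\ell$, and we call their anomalous dimensions $\gamma'$.

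Anomalous dimensions become phase shifts in this limit [12]. Up to a common constant,

$$
\begin{gathered}
s^4f(s;t,u)=\sum_\ell(2\ell+1)\frac{\gamma_e+\gamma_o}{2}P_\ell(\cos\theta),\qquad
s^3h=\sum_\ell(2\ell+1)\frac{\gamma_e-\gamma_o}{2}P_\ell(\cos\theta),\\
s^4f(u;s,t)\big|_{t=0}=\frac12\sum_{\ell\ge1}(2\ell+1)\gamma' .
\end{gathered}\tag{2.3}
$$

The second equation fixes our normalization of $h$. At one loop, the same formulas give the $s$-channel discontinuities when $\gamma$ is replaced by the average $\langle\gamma^2\rangle$ over degenerate operators.

### 2.3 Local Mellin amplitudes

Let $\sigma_2=s^2+t^2+u^2$. We use five local amplitudes with the following flat space limits:

| | $\mathcal M_3$ | $\mathcal M_4$ | $\mathcal M_{5,1}$ | $\mathcal M_{5,2}$ | $\mathcal M_6$ |
|---|---|---|---|---|---|
| $(f,h)$ | $(0,1)$ | $(1,0)$ | $(s,0)$ | $(0,\sigma_2)$ | $(\sigma_2,0)$ |

Here $\mathcal M_3=18M_3$ and $\mathcal M_4=105M_4$ in the notation of [4]. The amplitudes $\mathcal M_4$ and $\mathcal M_6$ have $\mathcal N=8$ supersymmetry [3]. A basis at this order was first given in [6]. We use a different one, constructed in Appendix B:

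$$
\begin{aligned}
\mathcal M_3:\quad&\mathcal P=72,\qquad \mathcal Q=24(3a+1),\\[2pt]
\mathcal M_4:\quad&\mathcal P=48(35z-15a+22),\\
&\mathcal Q=48[35a^3+10a^2+37a+14-(35a+15)z],\\[2pt]
\mathcal M_{5,1}:\quad&\mathcal P=720[-42a^3+91a^2-83a+26+(63a-35)z],\\
&\mathcal Q=720[-35a^3-10a^2+11a+2-(63a^2+49a+6)z],\\[2pt]
\mathcal M_{5,2}:\quad&\mathcal P=1440[35(a^2-z)-50a+23],\\
&\mathcal Q=7200[7a^3+2a^2+2a+1-(7a+3)z],\\[2pt]
\mathcal M_6:\quad&\mathcal P=24192[55z(a^2-z)-25a^3-80az+85a^2-90a+28],\\
&\mathcal Q=24192[55a^5+15a^4+215a^3+65a^2+18a+16\\
&\qquad\qquad-(110a^3-35a^2+115a+70)z+(55a+25)z^2].
\end{aligned}\tag{2.4}
$$

By the counting in [4], the first four span the local super-amplitudes of degree at most five. The flat space limit of $D^4R^4$ is $(\sigma_2,0)$, so at each genus $g$

$$
M^{(g)}=\mathcal M_6+c_{5,1}\mathcal M_{5,1}+c_{5,2}\mathcal M_{5,2}+c_4\mathcal M_4+c_3\mathcal M_3 .\tag{2.5}
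$$

## 3 Constraints from M-theory loops

The coefficient of $\ell_s^{10}$ is a polynomial in $g_s$, so we may compute it for even $k$ and $N\gg k^5\gg1$. In this regime the eleven-dimensional expansion applies, with $\ell_{11}^9\propto1/(kc_T)$. The two terms we want scale as

$$
\frac{g_s^4\ell_s^{10}}{c_T}\propto\frac{k^{-2}}{c_T^2},\qquad
\frac{\ell_s^{10}}{c_T}\propto\frac{k^4\ell_{11}^6}{c_T^2}.\tag{3.1}
$$

They are the $k^{-2}$ term of the supergravity loop $R|R$ and the $k^4$ term of the loop $R|R^4$ with one $R^4$ vertex.

### 3.1 Operator mixing on $S^7/\mathbb Z_k$

A one-loop double discontinuity is determined by $\langle\gamma^2\rangle$ [13]. Let $H_p$ be the $\mathcal N=8$ KK multiplet of level $p$, so that $S\in H_2$. At tree level, a singlet long multiplet $(\Delta,\ell)$ in $H_2\otimes H_2$ mixes with one such multiplet in each $H_p\otimes H_p$ with even $p\le\Delta-\ell$. We call this matrix element $\gamma^{(p)}_{\Delta,\ell}$. It is determined by the $\mathcal N=8$ correlator $\langle22pp\rangle$ [7].

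The states of $H_p$ have $U(1)$ charge $q=-p/2,\dots,p/2$, and the quotient keeps those with $2q\in k\mathbb Z$. For even $k$ this removes all odd $p$. The tree-level mixing matrix of the quotient is the restriction of that of $S^7$. We therefore need

$$
W(q)=\Pi\,\Pi_q\,\Pi ,\tag{3.2}
$$

where $\Pi$ projects $H_p\otimes H_p$ onto the singlet long multiplets and $\Pi_q$ projects the first particle onto charge $q$. This operator commutes with $\mathfrak{osp}(6|4)$. It therefore acts as a matrix on the neutral copies of each $\mathcal N=6$ multiplet $(\Delta,\ell)$.

For odd twist, these copies lie in the $\mathcal N=8$ multiplet $(\Delta-1,\ell)$. For even twist they lie in two multiplets, labelled $\pm$, namely $(\Delta-1\pm1,\ell)$ if $\ell$ is even and $(\Delta-1,\ell\pm1)$ if $\ell$ is odd. A multiplet of twist below $p$ is to be omitted. Define

$$
\hat p=p+1,\quad x_1=\Delta+\ell+2,\quad x_2=(-1)^\ell(\Delta-\ell+1),\quad y=x_1+x_2 ,
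$$

and, with $(x)_n$ the Pochhammer symbol,

$$
\begin{gathered}
w_p=\frac{30}{(p-1)_5}\Big(\frac{p^2}{4}-q^2\Big)\Big(\frac{(p+2)^2}{4}-q^2\Big),\\
A_p=\frac{90}{(p-1)_5}\Big(q^2-\frac{p(p+2)}{12}\Big),\qquad
B_p=\frac5{\hat p}-5w_p-\frac{\hat p^2+2}{3}A_p .
\end{gathered}\tag{3.3}
$$

**Proposition.** *One has $W=w_p\mathbf 1+\delta W$, where $\delta W=0$ for odd twist. For even twist,*

$$
\begin{aligned}
\delta W_{\pm\pm}&=\Big(1\pm\frac1y\Big)\frac{(x_1x_2+\hat p^2)A_p\pm yB_p}{(x_1\pm3)(x_2\pm3)},\\
\delta W_{+-}&=A_p\sqrt{\Big(1-\frac1{y^2}\Big)\frac{(x_1^2-\hat p^2)(x_2^2-\hat p^2)}{(x_1^2-9)(x_2^2-9)}} .
\end{aligned}\tag{3.4}
$$

The proof is in Appendix A. The phases are such that the relative momentum of the two particles has matrix elements of the same sign for all $p$, as is usual for partial waves.

For $p=2$ and $q=0$, the matrix $W$ projects onto the state that appears in $S\times S$. Its components are $e_\pm=\pm\sqrt{(1\mp1/y)/2}$. Hence, for every even $k$,

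$$
\langle\gamma^2\rangle_{\Delta,\ell}=\sum_{p\ \rm even}\ \sum_{\substack{2q\in k\mathbb Z\\|q|\le p/2}}\ \sum_{i,j=\pm}e_i\gamma_i^{(p)}\,W_{ij}(q)\,\gamma_j^{(p)}e_j .\tag{3.5}
$$

For odd twist the sum over $i,j$ is replaced by $w_p\,(\gamma^{(p)}_{\Delta-1,\ell})^2$.

### 3.2 Heavy intermediate states

The term $w_p\mathbf 1$ multiplies the level-$p$ contribution to the $\mathcal N=8$ double discontinuity by a number. It gives an $\mathcal N=8$ amplitude, which at our order can contain only $\mathcal M_6$ and $\mathcal M_4$. The coefficients $c_{5,1}$ and $c_{5,2}$ thus come entirely from $\delta W$.

The dependence on $k$ comes from $|q|\ge k/2$. We take $m=p/2$, $q$ and $\Delta=\sqrt s$ large together at fixed $\ell$, and set $\xi=q/m$ and $v^2=1-4m^2/s$. Then

$$
\begin{gathered}
(w_p,A_p,B_p)\simeq\frac{15}{16m}\Big(w,\frac{\alpha}{m^2},\beta\Big),\\
w=(1-\xi^2)^2,\qquad\alpha=3\xi^2-1,\qquad\beta=(1-\xi^2)(5\xi^2-1).
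\end{gathered}\tag{3.6}
$$

Write $\gamma_\ell(s)$ for the limit of $\gamma^{(p)}_{\Delta,\ell}$ and omit the factor $15/16m$. The contribution of $\delta W$ to the summand of (3.5) becomes

$$
\begin{aligned}
\ell\text{ even}:\quad&\frac{8\alpha}{s}\gamma_\ell^2+4\beta s^3\partial_s\frac{\gamma_\ell^2}{s^3},\\
\ell\text{ odd}:\quad&\frac{2\ell(\ell+1)}{(2\ell+1)^2}\Big[\frac{\alpha v^2}{m^2}(\gamma_{\ell+1}-\gamma_{\ell-1})^2-\frac{\beta}{s}(2\ell+1)(\gamma_{\ell+1}^2-\gamma_{\ell-1}^2)\Big].
\end{aligned}\tag{3.7}
$$

This is of order $m^{-2}$ relative to $w\gamma_\ell^2$. At a given power of $k$, its leading term is therefore one degree lower than the flat space amplitude, which is the degree of $\mathcal M_{5,1}$ and $\mathcal M_{5,2}$. Corrections to (3.7) affect only $c_4$ and $c_3$.

We may therefore use the flat space partial waves for producing a pair of mass $m$. Define $\mathsf a=s^{-2}\sum_\ell(2\ell+1)\gamma_\ell P_\ell$. The tree amplitudes $1/[s(t-m^2)(u-m^2)]$ and $1$ give, including phase space,

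$$
\mathsf a_R\propto\frac{\sqrt v}{s(1-v^2\cos^2\theta)},\qquad \mathsf a_{R^4}\propto\sqrt v\,s^2 .\tag{3.8}
$$

For $R|R^4$, each square below is to be replaced by the product of the two amplitudes. Let

$$
D=\frac12\int d\cos\theta\;\mathsf a^2,\qquad T=\frac12\int d\cos\theta\,(1-v^2\cos^2\theta)\,\mathsf a^2 .
$$

Here $D$ is the forward discontinuity of the $\mathcal N=8$ loop of mass $m$. The sums over odd $\ell$ are

$$
\begin{aligned}
\sum\frac{\ell(\ell+1)}{2\ell+1}(\gamma_{\ell+1}-\gamma_{\ell-1})^2&=\frac{s^4}{2}\int d\cos\theta\,\sin^2\theta\;\mathsf a^2,\\
\sum\ell(\ell+1)(\gamma_{\ell+1}^2-\gamma_{\ell-1}^2)&=-2s^4D .
\end{aligned}
$$

The first follows by expanding $\mathsf a\sin\theta$ in the functions $P^1_\ell$, and the second by summation by parts. Inserting (3.7) into (2.3), we find at $t=0$

$$
\begin{aligned}
{\rm Disc}\,\delta h&=s\,{\rm Disc}\,\delta f(s;t,u)=4\alpha D+2\beta\,\partial_s(sD),\\
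{\rm Disc}\,\delta f(u;s,t)&=\frac{\alpha}{m^2}T+(2\beta-4\alpha)\frac Ds .
\end{aligned}\tag{3.9}
$$

### 3.3 Dispersion relations

At $t=0$, the coefficient of $\sigma_2$ in a symmetric function is $\int ds\,s^{-3}\,{\rm Disc}$. The coefficient of $u$ in $\delta f(u;s,t)$ is

$$
\int\frac{ds}{s^2}\big[{\rm Disc}\,\delta f(s;t,u)-{\rm Disc}\,\delta f(u;s,t)\big].
$$

These relations hold if the $k$-dependent parts of $s^4\delta f$ and $s^3\delta h$ grow more slowly than $s^5$. The loop $R|R$ has Regge growth $s^3$, so the genus-two term lies well within this range. For $R|R^4$, power counting allows $s^5$. That behavior comes from two even-signature exchanges and is even under $s\leftrightarrow u$, whereas the terms we extract are odd. We assume accordingly that the arc at infinity vanishes in this case too.

On $S^7$ the sum over levels becomes $\int m^6dm$. Including the factor $1/m$ from (3.6), the coefficients of $(\mathcal M_6,\mathcal M_{5,1},\mathcal M_{5,2})$ are proportional to

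$$
\sum_{q\ne0}\int_{|q|}^\infty dm\,m^5\Big(wI,\ \ (8\alpha+4\beta)I-\frac{\alpha}{m^2}I',\ \ (4\alpha+6\beta)I\Big),\tag{3.10}
$$

where $I=\int_{4m^2}^\infty ds\,D/s^3$ and $I'=\int_{4m^2}^\infty ds\,T/s^2$.

**Genus two.** For $R|R$,

$$
D=\frac{1}{2s^2}\Big(\frac{vs}{4m^2}+\operatorname{artanh}v\Big),\qquad T=\frac{\operatorname{artanh}v}{s^2}.
$$

This gives $I=\frac2{15}(4m^2)^{-4}$ and $I'=\frac8{45}(4m^2)^{-3}$. The sum (3.10) converges and is proportional to

$$
\sum_{q\neq0}\frac1{q^2}\int_0^1d\xi\,\xi\Big(w,\ \frac83\alpha+4\beta,\ 4\alpha+6\beta\Big)=\frac{2\pi^2}{9k^2}\,(1,8,12).\tag{3.11}
$$

**Genus zero.** For $R|R^4$ we have $D=s\operatorname{artanh}v$ and $T=sv$. With a smooth cutoff on $s$, this gives $I=1/4m^2$ and $I'=\log(\Lambda^2/m^2)$.

By Poisson summation, terms smooth in $q$ give only a $k$-independent term and a local eleven-dimensional term proportional to $1/k$. The $k^4$ term comes from $\sum_q q^4\log|q|\propto\zeta(5)k^4$. The coefficients of $-q^4\log|q|$ in $\int_{|q|}dm\,m^3(w,\alpha,\beta,\alpha\log m)$ are $(1,0,-5,\frac54)$. Hence (3.10) is proportional to

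$$
\zeta(5)k^4\,(1,\,-20+10,\,-30).\tag{3.12}
$$

We conclude that

$$
(c_{5,1},c_{5,2})=(-10,-30)\ \text{ at genus zero},\qquad (8,12)\ \text{ at genus two}.\tag{3.13}
$$

**A check at order $R^4$.** The constant terms of $(f,h)$ in $R|R$ are proportional to $m^{-4}(w,\,4\alpha+2\beta)$. The $\zeta(3)k^2$ term comes from $q^2\log|q|$, and so from the coefficients of $\xi^2$, which are $(-2,24)$. This gives

$$
\mathcal M_4-12\mathcal M_3=3(35M_4-72M_3),
$$

which is the combination obtained from localization in [4]. The sum rule used here is marginal in the same way as the one for $R|R^4$.

## 4 Constraints from supersymmetric localization

### 4.1 Fixing the remaining coefficients

The two integrated constraints of [4] can be evaluated on (2.2) with the Barnes lemma. They become

$$
\partial_{m_+}^4\log Z=\frac{\pi^4c_T^2}{2^{12}}\langle\mathcal Q\rangle,\qquad
\partial_{m_+}^2\partial_{m_-}^2\log Z=\frac{\pi^4c_T^2}{3\cdot2^{12}}\langle\mathcal P\rangle .\tag{4.1}
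$$

In $\langle\mathcal Q\rangle$ one sets $a=0$ and replaces $(z,z^2)$ by $(\frac13,\frac2{15})$. In $\langle\mathcal P\rangle$ one replaces $(a)_i(b)_j(c)_l$ by $(\frac32)_i(\frac12)_j(\frac12)_l\,n!/(\frac52)_n$ with $n=i+j+l$, so that

$$
(a,a^2,a^3,z,az,a^2z,z^2)\to\Big(\frac35,\frac9{35},\frac1{35},\frac2{35},\frac2{35},\frac{18}{385},\frac2{385}\Big).
$$

The results for (2.4) are:

| | $\mathcal M_3$ | $\mathcal M_4$ | $\mathcal M_{5,1}$ | $\mathcal M_{5,2}$ | $\mathcal M_6$ |
|---|---|---|---|---|---|
| $\langle\mathcal Q\rangle$ | 24 | 432 | 0 | 0 | $-56\cdot1728$ |
| $\langle\mathcal P\rangle$ | 72 | 720 | 0 | 0 | $-100\cdot1728$ |

The left-hand sides of (4.1) were expanded in [4], starting from the Airy formula of [14]. In the planar limit they have no correction of relative order $\ell_s^{10}$, so both vanish for $M^{(0)}$. At fixed $k$, their $c_T^0$ terms are

$$
\tfrac12(k^4\mathcal A''''-3k^2\mathcal A''-3),\qquad \tfrac12(k^2\mathcal A''-1),
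$$

where $\mathcal A(k)$ is the constant map function. Its $k^{-2}$ term is $\pi^2/90k^2$, which contributes $17\pi^2/30k^2$ and $\pi^2/30k^2$, respectively.

The coefficient of $M^{(2)}$ in (1.2) is $32/(405\pi^2k^2c_T^2)$. Hence $M^{(2)}$ must have $(\langle\mathcal Q\rangle,\langle\mathcal P\rangle)=1728\,(17,3)$. Solving the two linear equations at each genus gives

$$
(c_4,c_3)=(204,360)\ \text{ at genus zero},\qquad(348,-1008)\ \text{ at genus two}.\tag{4.2}
$$

Together with (3.13), this is (1.3). Explicitly, the genus-two term of $M$ is $2048/(45\pi^2k^2c_T^2)$ times the amplitude with

$$
\begin{aligned}
\mathcal P={}&2310z(a^2-z)-1470a^3-2730az+5530a^2-385z-6545a+2638,\\
\mathcal Q={}&2310a^5+630a^4+10745a^3+3220a^2+2113a+1206\\
&-(4620a^3-840a^2+7385a+3885)z+(2310a+1050)z^2 .
\end{aligned}\tag{4.3}
$$

### 4.2 A test using the third mass

ABJM theory has a third real mass, which we have not used. Parametrize the trial R-charges as $\Delta_I=\frac12(1\pm\chi_1\pm\chi_2\pm\chi_3)$, with an even number of minus signs, where the sign of $\chi_3$ is the $\mathbb Z_k$ charge. The two-mass slice is $\chi_2=0$, with $im_\pm=\chi_3\pm\chi_1$.

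Let $\mathcal J$ be the coefficient of $\chi_1^2\chi_2^2$ in $\log Z$ minus that of $\chi_1^2\chi_3^2$. It vanishes on $\mathcal N=8$ amplitudes, for which the $\chi_i$ can be permuted. Appendix C gives

$$
\mathcal J[\mathcal M_3]=\frac{\pi^4c_T^2}{512},\qquad\mathcal J[\mathcal M_{5,1}]=0,\qquad\mathcal J[\mathcal M_{5,2}]=12\,\mathcal J[\mathcal M_3].\tag{4.4}
$$

Thus $\mathcal J$ measures $12c_{5,2}+c_3$, which by (1.3) is $0$ at genus zero and $-864$ at genus two. Apart from the contribution of $M_{\rm loop}$, equation (1.2) predicts

$$
\mathcal J=-\frac{\zeta(3)}{4\pi^2}k^2-\frac{2\pi^2}{15k^2}+\dots,\tag{4.5}
$$

with no $\zeta(5)$ term.

An Airy formula for general masses, including its $N$-independent constant, was proposed in [15]. Its $N$-dependent part is symmetric in the $\Delta_I$ and drops out of $\mathcal J$, so it has no $\zeta(5)$ term either. As shown in Appendix C, its constant reproduces both terms of (4.5).

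The test can also be read in reverse. If the flat space genus-two coefficient is multiplied by an unknown $r$, then (3.13) and (4.1) give $12c_{5,2}+c_3=504r-1368$. The formula of [15] forces $r=1$, and so recovers the string theory coefficient $2\pi^4/135$.

## 5 Discussion

We have extended the finite-coupling result of [4] from $R^4$ to $D^4R^4$. The main new ingredient is (3.5), which reduces the one-loop double discontinuity at any even $k$ to $\mathcal N=8$ tree-level data.

The method also gives information at higher genus. The first line of (3.9) holds at any fixed angle, so the degree-$g$ term of $R|R$ has $(f,h)\propto(w,\,4\alpha+2(g+1)\beta)$. Integrating with $\xi^{2g-3}d\xi$, we find that the genus-$g$ interaction $D^{2g}R^4$ comes with the curvature correction

$$
h=4(g+1)(2g-3)\,f\qquad(g\ge2).
$$

Our $M^{(0)}$ is an independent derivation of the term fixed in [6]. We have not converted between the two polynomial bases, and doing so would test the assumptions of both approaches. We have also not evaluated $M_{\rm loop}$, whose double discontinuity is the $q=0$ term of (3.5). Finally, the loop at finite odd $k$ would require including odd KK levels, as for $k=1$ in [7].

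## Appendix A: Proof of the Proposition

Take two bosonic and four fermionic oscillators in the vector representation of $O(p)$. Their invariant bilinears generate $\mathfrak{osp}(8|4)$, and the $O(p)$ singlets form $H_p$ [16]. The charge $q$ is the occupation number of the fourth fermion minus $p/2$. By Howe duality [17], $H_p$ contains one $\mathcal N=6$ multiplet of each charge, dual to the exterior power $\Lambda^{p/2+q}$.

Two-particle states are the invariants of $K=O(p)\times O(p)$ in the Fock space for $O(2p)$. Their $\mathcal N=8$ multiplets are labelled by $O(2p)$ diagrams $\lambda$ with even rows, and $\mathcal N=6$ multiplets by diagrams $\nu$. The singlet long multiplets have $p$ rows, with $\lambda=(\lambda_1,\lambda_2,4,\dots,4)$ and $\nu=(\nu_1,\nu_2,3,\dots,3)$. With $l_i=\nu_i+p-i$,

$$
(l_1,\dots,l_p)=(\Delta+\ell+2,\ \Delta-\ell+1,\ p,\ p-1,\dots,3).
$$

The neutral copies of $\nu$ span $(V_\nu\otimes\Lambda^p)^K$, where $\Lambda^p=\bigoplus_q\Lambda^{p/2+q}\otimes\Lambda^{p/2-q}$.

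### A.1 $W$ has degree at most four

The odd and even generators of charge $\pm1$ form vectors $E^\pm$ of $\mathfrak{osp}(6|4)$. On the charge-$q$ multiplet of $H_p$, the invariants $E^\mp\!\cdot E^\pm$ are numbers $b_\pm(q)$. Their commutator gives $b_--b_+=2q$. The quadratic Casimir gives $b_++b_-={\rm const}-2q^2$, and $b_+(p/2)=0$. Hence $b_\pm=(\frac p2\mp q)(\frac p2\pm q+1)$.

The adjoint Casimir therefore acts on functions of $q$ as

$$
F\mapsto-2\sum_\pm b_\pm(q)\,[F(q\pm1)-F(q)].
$$

Its eigenfunctions are the polynomials $F_n$ orthogonal with unit weight on $q=-p/2,\dots,p/2$, with eigenvalues $2n(n+1)$.

Suppose $\Pi F_n(q)\Pi\neq0$. Under the adjoint action it generates a finite-dimensional module with this Casimir eigenvalue. The $\mathfrak{so}(8)$ weights of a singlet long multiplet have entries at most 2 in absolute value, so those of the module have entries at most 4. Choose a lexicographically highest weight $(r_1,\dots,r_4|s_1,s_2)$. Reflecting the fourth axis if necessary, all its entries are non-negative. Then

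$$
2n(n+1)=\sum_ir_i(r_i+4-2i)-s_1(s_1+4)-s_2(s_2+2)\le48,
$$

so $n\le4$. Thus $W$ is a polynomial of degree at most four. It is even on states symmetric under particle exchange. Since $\sum_qW=1$, it is determined by $W(p/2)$ and $\sum_qq^2W$.

For later comparison, $(w_p,A_p,B_p)$ have sums $(1,0,0)$ and satisfy

$$
\sum_qq^2(w_p,A_p,B_p)=\Big(\frac{\hat p^2-9}{28},\frac12,\frac{\hat p^2+12}{14}\Big),\qquad
(w_p,A_p,B_p)\big|_{q=p/2}=\frac{15\,(0,1,\hat p)}{(\hat p)_3}.\tag{A.1}
$$

### A.2 Odd twist

Let $\mathcal C=C(\lambda)-C(\nu)$, where $C(\lambda)=\sum_i\lambda_i(\lambda_i+2p-2i)$ is the $O(2p)$ Casimir. Then $\mathcal C$ equals $C(\Lambda^p)=p^2$ plus a cross term. On $K$-invariants, the generators of $K$ contribute $4q^2-p^2$ to the cross term, and the other generators change $q$ by $\pm1$. Hence $\mathcal C-4q^2$ changes $q$ by $\pm1$, and

$$
[q,[q,\mathcal C]]=\mathcal C-4q^2 .\tag{A.2}
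$$

The operator $q$ is a component of a symmetric $O(2p)$ tensor and is odd under particle exchange. It therefore changes exactly one row of $\lambda$, by $\pm2$.

For odd twist the singlet has $\lambda_{1,2}=\nu_{1,2}$ and $\mathcal C=\hat p^2-9$. Within $V_\nu\otimes\Lambda^p$, the operator $q$ can only shorten its last row, which lowers $\mathcal C$ by 12. So (A.2) gives $28\,\Pi q^2\Pi=\hat p^2-9$.

A state with $q=p/2$ requires a vector of $V_\nu$ transforming as $\det\otimes1$ under $K$. Such a vector exists only if all rows of $\nu$ are odd, so here $W(p/2)=0$. By (A.1), $W=w_p$.

### A.3 Even twist

Now all $\nu_i$ are odd. A basis $|\epsilon\rangle$ is given by the diagrams $\lambda=\nu+\epsilon$ with $\epsilon_i=\pm1$. In this subsection $x_i=\epsilon_il_i$ and $y=x_1+x_2$, so $\mathcal C=\sum_i(2x_i+1)$. The singlets have $\epsilon_i=1$ for $i\ge3$.

Let $\psi_\epsilon>0$ be the components of the unique state with $q=p/2$. The $\psi_\epsilon^2$ are the coefficients in the product of the spherical functions of weights $\nu$ and $(1^p)$ on $SO(2p)/(SO(p)\times SO(p))$. The minuscule Pieri rule [18], for the root system $D_p$ with unit multiplicities, gives

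$$
\psi_\epsilon^2=2^{-p}\prod_{i<j}\Big(1+\frac1{x_i+x_j}\Big)
=\frac{15}{(\hat p)_3}\Big(1+\frac1y\Big)\prod_{i=1,2}\frac{x_i+\hat p}{x_i+3}.\tag{A.3}
$$

The second form holds for singlets. The matrix $W(p/2)=\psi\psi^T$ then agrees with (3.4) by (A.1).

Let $\epsilon^i$ be $\epsilon$ with its $i$th sign reversed, and set $\eta_i(\epsilon)=\langle\epsilon|q|\epsilon^i\rangle\psi_{\epsilon^i}/\psi_\epsilon$. At a singlet only $i=1,2,p$ occur. The vectors $\psi$ and $(\mathcal C-p^2)\psi$ have $q=\frac p2$ and $q=\frac p2-1$, which gives

$$
\sum_i\eta_i=\frac p2,\qquad4\sum_ix_i\eta_i=\mathcal C-p^2 .
$$

Since $q$ is symmetric, $\psi_\epsilon^2\eta_i$ is also unchanged by $\epsilon\to\epsilon^i$. These linear conditions are solved by

$$
\eta_i=\frac12\prod_{j\ne i}\Big(1+\frac1{x_j-x_i}\Big).\tag{A.4}
$$

Any other solution differs by $\psi_\epsilon^2\,\delta(\eta_1,\eta_2,\eta_p)=\tau\,(x_2-3,\ 3-x_1,\ x_1-x_2)$, with $\tau$ independent of $\epsilon$. We have $\tau=0$ if $p=2$, or if one of the four singlets is absent, which happens for $\ell=0$ or $\Delta-\ell=p$.

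In the remaining cases we use induction on $l_1+l_2$. The generators of the first particle connect neighboring singlet multiplets through a single reduced matrix element, that of the momentum between the primaries. Hence the ratio of $\langle\epsilon|q|\epsilon^i\rangle^2$ to its value at $p=2$ depends only on the two $\mathcal N=8$ multiplets. For (A.4) this ratio is $(l_i^2-\hat p^2)/(l_i^2-9)$.

The two pairs of multiplets that involve $\epsilon_1=\epsilon_2=-1$ also occur for $(l_1,l_2-2)$ and $(l_1-2,l_2)$. By induction, $\eta_1^2$ and $\eta_2^2$ at this $\epsilon$ agree with (A.4). A nonzero $\tau$ would then have to reverse the signs of both positive numbers $\eta_1,\eta_2$. This is impossible, because $x_2-3$ and $3-x_1$ have opposite signs. So (A.4) holds.

The diagonal entry of (A.2) is $\sum_i(8x_i+4)\langle\epsilon|q|\epsilon^i\rangle^2=\mathcal C$. Using it to eliminate $i=p$, we get

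$$
\begin{aligned}
\langle\epsilon|q^2|\epsilon\rangle&=\frac{\mathcal C}{28}-\frac27\sum_{i=1,2}(x_i-3)\,\eta_i(\epsilon)\eta_i(\epsilon^i)\\
&=\frac{\hat p^2-9}{28}+\Big(1+\frac1y\Big)\Big[\frac12+\frac{(\hat p^2-9)(y+7)}{14(x_1+3)(x_2+3)}\Big].
\end{aligned}
$$

If $\epsilon'$ has both $\epsilon_1$ and $\epsilon_2$ reversed, summing over the two intermediate singlets gives $\langle\epsilon|q^2|\epsilon'\rangle=\psi_\epsilon\psi_{\epsilon'}(\hat p)_3/30$. By (A.1), these are the second moments of $w_p\mathbf 1+\delta W$. $\square$

## Appendix B: Local Mellin amplitudes

### B.1 Amplitudes supported on spin zero

Put $J=\Delta+1$, $\kappa=J(J+1)$ and $\Omega_n=\prod_{i=0}^{n-1}[\kappa-i(i+1)]$. For $p=2$ the dual group is $O(4)$, whose representations we label by two $SU(2)$ spins, up to interchange.

An $\mathcal N=6$ multiplet is dual to $(J,\ell)$. The bosonic oscillators pair a conformal primary $(\Delta',\ell')$ with $(j,\ell')$, where $j=\Delta'-2$. Up to the action of $K$, a double trace of $S$ has bosonic weight $(0,0)$ and fermionic weight $(1,0)$. The fermionic state lies in the following representation:

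| channel | $\mathbf 1$ | $\mathbf{15}_a$ | $\mathbf{15}_s$ | $\mathbf{20}'$ | $\mathbf{45}$ | $\mathbf{84}$ |
|---|---|---|---|---|---|---|
| $(n_1,n_2)$ | (3,0) | (2,1) | (1,2) | (2,0) | (1,1) | (1,0) |

Suppose only $\ell=0$ multiplets have anomalous dimensions $\gamma(J)$, equal to $\gamma_e$ for odd $J$ and $\gamma_o$ for even $J$. Then each channel has only $\ell'=n_2$, with average anomalous dimension

$$
\frac{1+\delta_{j\ell'}}{2(2\ell'+1)}\sum_J\langle j\,0;n_1\,1|J\,1\rangle^2\,\gamma(J).\tag{B.1}
$$

The sum equals $\Gamma/2$ for $\mathbf{84}$ and $\mathbf{15}_s$, and $G/2$ for $\mathbf{45}$, where

$$
\Gamma=\mathsf o\gamma_e+\gamma_o,\qquad G=\gamma_e+\mathsf o\gamma_o,\qquad
\mathsf o\gamma(j)=\frac{(j+2)\gamma(j+1)+(j-1)\gamma(j-1)}{2j+1}.
$$

In particular, $\mathsf o\,\Omega_n=\Omega_n+2n(n+1)\Omega_{n-1}$.

Multiplying anomalous dimensions by $j(j+1)$ amounts to acting with the conformal Casimir plus 2. On the coefficient of $(c-b)^{\ell'}$ in a Mellin amplitude of pure spin $\ell'$, this acts as

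$$
\hat\kappa_{\ell'}F(a)=(\ell'-2a)(\ell'+1-2a)F(a)-4a^2F(a+1).\tag{B.2}
$$

A constant Mellin amplitude has anomalous dimensions proportional to $1+\delta_{j0}$ [19], which we use as our unit.

The amplitude $\mathcal M_3$ is supported on $\ell=0$. Its $\mathbf{84}$ and $\mathbf{20}'$ components $M^2+M^3\pm2M^4$ equal $6\Omega_2(\hat\kappa_0)1$ and $-(18\Omega_2+96\Omega_1)(\hat\kappa_0)1$. Solving (B.1) recursively in $J$ gives $\gamma_e=-\gamma_o=\Omega_3$, so $h=1$.

The $\mathbf{294}$ component $M^2+M^3+4M^4$ of $\mathcal M_4$ equals $\Omega_4(\hat\kappa_0)1$. Its $\mathcal N=8$ anomalous dimensions are therefore $\Omega_4$, at spin zero. The vector $e_\pm$ of Section 3.1 converts these to $\gamma_{e,o}=(\kappa\pm12)\Omega_3$ at $\ell=0$, together with a part at $\ell=1$.

The quadratic and quartic super-Casimirs of particles 1 and 2 preserve locality. They generate operators $C_2=\kappa+\ell(\ell+1)$ and $C_4=\kappa\,\ell(\ell+1)$. The combination $C_2-\frac12C_4-2$ vanishes at $\ell=1$. We thus obtain two local amplitudes supported on $\ell=0$:

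$$
\begin{aligned}
(C_2-\tfrac12C_4-2)\mathcal M_4-12(C_2-2)\mathcal M_3:&\quad\gamma_e=\gamma_o=\kappa(\kappa-2)\Omega_3,\\
(C_2-2)(C_2-30)\mathcal M_3:&\quad\gamma_e=-\gamma_o=\Omega_5-180\,\Omega_3 .
\end{aligned}\tag{B.3}
$$

By (2.3), their flat space limits are $f(s;t,u)=s$ and $h=s^2$. We define $\mathcal M_{5,1}$ and $\mathcal M_{5,2}$ as their sums over the three channels.

### B.2 Explicit polynomials

The twist-two operators in the $\mathbf{20}'$, $\mathbf{45}$ and $\mathbf{84}$ are protected in all three channels. Together with the spins in the table, this forces a local amplitude supported on $\ell=0$ to have the form

$$
\begin{gathered}
M^1=bcF_2(a),\qquad M^2=acF_1(a),\qquad M^3=abF_1(a),\\
M^2+M^3+2M^4=aF_0(a),\qquad M^1+M^3+2M^5=b[\tilde F(a)+bF_2(a)].
\end{gathered}
$$

The second Ward identity of [4] gives $2\tilde F(a)=aF_2(a)-F_0(a-1)$.

The polynomials $F_0$ and $F_2$ are linear in $\Gamma$, and $F_1$ is linear in $G$. Their values for $\Omega_2$ are read off from $\mathcal M_3$, which has $\Gamma=-G=24\Omega_2$. Applying (B.2) to $aF_0$, $aF_1$ and $F_2$, with $\ell'=0,1,2$ respectively, gives:

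| | $F_0$ | $F_1$ | $F_2$ |
|---|---|---|---|
| $\Omega_2$ | $3a+1$ | $-3$ | $3$ |
| $\Omega_3$ | $-6(a+1)(5a+1)$ | $30a+12$ | $-30a$ |
| $\Omega_4$ | $12(a+1)(35a^2+55a+6)$ | $-60(a+1)(7a+2)$ | $60a(7a+3)$ |
| $\Omega_5$ | $-120(a+1)(a+2)(63a^2+91a+6)$ | $360(a+1)(21a^2+35a+6)$ | $-2520a(a+1)(3a+1)$ |

The sum over channels has

$$
\mathcal P=F_2(a)+F_1(b)+F_1(c),\qquad
\mathcal Q=F_0(a)+\tilde F(b)+\tilde F(c)+a[F_2(b)+F_2(c)].
$$

The first amplitude in (B.3) has $\Gamma=G=2\Omega_5+120\Omega_4+1440\Omega_3+2880\Omega_2$. The second has $\Gamma=-G=60\Omega_4-4320\Omega_2$. These give $\mathcal M_{5,1}$ and $\mathcal M_{5,2}$ in (2.4).

For $\mathcal M_6$ we use the $\mathcal N=8$ Ward identities [2,3]. In our variables they require

$$
(\tfrac12-a)\big[c\,\mathcal P(a,bc)+(b+1)\mathcal P(a,(b+1)(c-1))\big]-a^2\mathcal P(a+1,b(c-1))
$$

to be symmetric under $a\leftrightarrow c$, and they give

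$$
2\mathcal Q=c\,\mathcal P(b,ac)-(a+1)\mathcal P(b,(a+1)(c-1))+(b\leftrightarrow c).
$$

The degree-six solution in (2.4) is unique up to scale and the addition of $\mathcal M_4$. Its normalization follows because a flat space amplitude of degree $n$ is multiplied by $(2n-1)!!$ in Mellin space.

## Appendix C: Evaluating $\mathcal J$

The operator $S$ and the dimension-two pseudoscalar $P$ are dual to the real and imaginary parts of a bulk field $\phi$ in the $\mathbf{15}$. At linear order, $\chi_1$ and $\chi_2$ source only $\phi$, while $\chi_3$ sources only $\bar\phi$. The profile is $\varphi=1/(1+\cosh\rho)$, where $\rho$ is the geodesic radius in $AdS_4$ [20].

Replacing $S$ by $P$ changes only the bosonic oscillator state. So (B.1) also applies to double traces containing $P$, with the parity of $j$ reversed for $SP$. The $\ell=0$ multiplets occur in $\phi\phi\pm\bar\phi\bar\phi$. Hence the scalar vertex is of type $\phi^2\bar\phi^2$ if $\gamma_e=\gamma_o$, and of type $\phi^4+\bar\phi^4$ if $\gamma_e=-\gamma_o$.

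It follows that $\mathcal M_{5,1}$ has no $\chi_1^2\chi_2^2$ term. By (4.1), the $\chi_1^2\chi_3^2$ term is proportional to $3\langle\mathcal Q\rangle-\langle\mathcal P\rangle$, which vanishes for $\mathcal M_3$, $\mathcal M_{5,1}$ and $\mathcal M_{5,2}$. In particular, $\mathcal J[\mathcal M_{5,1}]=0$.

For $\mathcal M_3$ and $\mathcal M_{5,2}$, the quartic term at $\chi_3=0$ is proportional to $\langle SSSS\rangle$ integrated over the sphere. Evaluating the R-symmetry traces, it is proportional to

$$
(2\overline{M^1}+\overline{M^4})(\chi_1^4+\chi_2^4)+(4\overline{M^1}+6\overline{M^4})\chi_1^2\chi_2^2 ,\tag{C.1}
$$

where the bar denotes the normalized integral. Since $\Omega_n(\nabla^2+2)\varphi^2=(-2)^nn!(n+1)!\,\varphi^{n+2}$, integration against $\varphi^2$ gives

$$
\overline{\Omega_n(\hat\kappa_0)1}=\frac{2(-1)^nn!^2}{n+2}.
$$

The averages of $a,a^2,a^3,a^4$ are then $\frac13,\frac1{18},-\frac1{75},-\frac{17}{3150}$. By symmetry in $a,b,c$, those of $z,az,a^2z,z^2$ are $\frac5{36},\frac7{100},\frac7{300},\frac{19}{1260}$.

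One finds $(\overline{M^1},\overline{M^4})=(10,-4)$ for $\mathcal M_3$ and $(-24,48)$ for $\mathcal M_{5,2}$. The two coefficients in (C.1) are then $(16,16)$ and $(0,192)$, respectively. By (4.1), the $\chi_1^4$ coefficient for $\mathcal M_3$ is $\pi^4c_T^2/512$. This gives (4.4).

The constant proposed in [15] has $k^2$ and $k^{-2}$ terms

$$
-\frac{\zeta(3)k^2}{8\pi^2}\sum_I\Delta_I^2\,h_{I,-2}+\frac{\zeta(2)}{k^2}\sum_I\frac{h_{I,2}}{\Delta_I^2}.\tag{C.2}
$$

Here $h_{I,n}$ is the coefficient of $t^n$ in

$$
h_I(t)=\frac{2\sinh t-\sum_i\sinh\omega_it}{16\sinh^2\frac t2\,\prod_i\sinh\frac{\omega_it}2},\qquad
\omega=(1+\chi_1,\ 1+\chi_2,\ -\chi_1-\chi_2),
$$

with the signs of the $\chi_i$ chosen as in $\Delta_I$. Writing $\Sigma=\chi_1+\chi_2$ and expanding,

$$
4\sinh^2\!\tfrac t2\;h_I=1-\frac{2\chi_1\chi_2(1+\Sigma)}{\Sigma(1+\chi_1)(1+\chi_2)}\Big[1-\frac{1+\chi_1\chi_2(1+\Sigma)}{240}t^4+O(t^6)\Big].
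$$

The first term contributes to (C.2) symmetrically in the $\chi_i$, and so drops out of $\mathcal J$. The second vanishes at $\chi_2=0$. Its $\chi_1^2\chi_2^2$ coefficients are $2$ and $-12$ times the massless values $-\zeta(3)k^2/8\pi^2$ and $\pi^2/90k^2$, which gives (4.5).
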